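\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\bbox}{\ \hfill\rule[-1mm]{2mm}{3.2mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Limits of linear type centers]
{Nilpotent, cubic and degenerate centers as limits of linear type centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34C05. Secondary 34M35, 37F75.}
\keywords{nilpotent center, degenerate center, cubic system, unfolding}

\begin{abstract}
We prove that a nilpotent center of a planar analytic system becomes a
linear type center under a perturbation of the second equation alone,
involving a single unknown function. For polynomial systems we construct
another perturbation, governed by an explicit differential equation, which
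shows that every nilpotent center of a cubic system is a limit of linear
type centers of cubic systems. Finally, we show that there are analytic
degenerate centers which are not limits of linear type centers, even if
only the Taylor coefficients are required to converge.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

Let $X=P\p_x+Q\p_y$ be a real analytic vector field with a singular point
at the origin. This point is a {\it center} if the other orbits near it
are periodic, and a {\it focus} if they spiral around it. In both cases we
call it a {\it monodromy} point. A center is of {\it linear type} if the
eigenvalues of $DX(0)$ are not zero, {\it degenerate} if $DX(0)=0$, and
{\it nilpotent} otherwise. In the last case suitable linear coordinates
give
\begin{equation}\label{nil}
\dot x=y+F_1(x,y),\qquad \dot y=F_2(x,y),
\end{equation}
where $F_1$ and $F_2$ have order at least two.

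By the theorem of Poincar\'e and Liapunov, linear type centers have an
analytic first integral with definite quadratic part, and they are
recognized by the vanishing of the Liapunov constants, see \cite{IY}.
Giacomini, Gin\'e and Llibre \cite{GGL} proposed to treat the other centers
as limits of linear type centers. Their Nilpotent Center Theorem states
that if \eqref{nil} has a center, then there are analytic functions
$G_1,G_2$ vanishing at the origin such that
\begin{equation}\label{old}
\dot x=y+F_1+\e xG_1,\qquad \dot y=-\e x+F_2+\e xG_2
\end{equation}
has a linear type center for every $\e>0$. Their argument rests on the
reversibility theorem of Berthier and Moussu \cite{BM}. It does not produce
the factor $x$ in front of $G_1$ and $G_2$, and the statement was amended
several times. The version proved by Garc\'{\i}a, Giacomini, Gin\'e and
Llibre \cite{GGGL} has, in place of $xG_1$ and $xG_2$, two analytic
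functions of order at least two, tied by a differential relation involving
an auxiliary function. As far as we know this is the best available result.
It was extended to center manifolds in \cite{PQ}, and the method remains in
use for cubic systems \cite{LLCY}.

We consider three questions. How simple can the perturbation be? Can a
polynomial system be perturbed within its degree? Is the nilpotency
hypothesis needed?

We say that a family $X_\e$ has a {\it uniform linear type center} if, for
all small $\e>0$, the origin is a linear type center of $X_\e$ whose
periodic orbits fill a punctured neighborhood independent of $\e$. Our
first result shows that \eqref{old} does hold, and with $G_1=0$.

\begin{theorem}\label{t1}
Suppose that the origin is a monodromy point of the analytic system
\eqref{nil}. It is a center if and only if there is an analytic function
$G$ with $G(0,0)=0$ such that
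\begin{equation}\label{new}
\dot x=y+F_1(x,y),\qquad \dot y=-\e x+F_2(x,y)+\e xG(x,y)
\end{equation}
has a linear type center at the origin for every $\e>0$. In this case $G$
can be chosen so that the center is uniform.
\end{theorem}

The remaining function cannot be removed, by an example in
\cite[Section 4]{GGL}. Theorem \ref{t1} is proved in Section \ref{s2}. It
follows quickly from Loray's preparation theorem \cite{Lo}.

Now let \eqref{nil} be polynomial. As observed in \cite{GGL}, finitely many
Liapunov constants involve only a polynomial truncation of the
perturbation. But the truncated system need not have a center, so this does
not give polynomial centers converging to \eqref{nil}. We use a different
perturbation. For an analytic function $h$ put
\[
D_1h=\frac{h(x,0)-h(0,0)}{x},\qquad D_2h=\frac{h(x,y)-h(x,0)}{y},
\]
and define $\{g,h\}=D_1g\,D_2h-D_2g\,D_1h$. With $\Delta=P_x+Q_y$, consider
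the equations
\begin{equation}\label{flow}
\begin{aligned}
\p_\e P&=\phantom{-}\p_y\{P,Q\}+\{\Delta,P\}+c_1(\e)P_x+c_2(\e)P_y,\\
\p_\e Q&=-\p_x\{P,Q\}+\{\Delta,Q\}+c_1(\e)Q_x+c_2(\e)Q_y.
\end{aligned}
\end{equation}
They contain no unknown function of $x$ and $y$ besides $P$ and $Q$. The
terms with $c_1$ and $c_2$ are only translations of the plane. Our main
result is the following.

\begin{theorem}\label{t2}
Suppose that the vector field $X$ of \eqref{nil} has a center at the
origin. Then, for suitable analytic functions $c_1(\e)$ and $c_2(\e)$,
equations \eqref{flow} have a solution
$X_\e=X+\sum_{j\ge1}\e^jY_j$, analytic in $(x,y,\e)$ near zero, with the
following properties.
\begin{itemize}
\item[(a)] $X_\e$ has a uniform linear type center.
\item[(b)] If $X$ is polynomial of degree at most $d$, with $d\ge3$, then
$Y_j$ is polynomial of degree at most $d+j(d-3)$.
\item[(c)] If $X$ is cubic, then so is $X_\e$. Hence every nilpotent center
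of a cubic system is a limit of linear type centers of cubic systems.
\end{itemize}
\end{theorem}

Theorem \ref{t2} is proved in Section \ref{s3}, without any classification
of cubic centers. Statement (c) implies that the cubic systems with a
nilpotent center lie in the closure of the set of cubic systems with a
linear type center. The family $X_\e$ is in general not linear in $\e$. For
$d\ge4$ we do not know whether the degree can be preserved, or even kept
bounded.

Finally we turn to degenerate centers. In \cite[Theorem 3]{GGL} it is shown
that some of them are not limits of linear type centers of the form
$X+\e(y\p_x-x\p_y)+\e Y$, with $Y$ analytic in $(x,y,\e)$ and of order at
least two in $(x,y)$. More general limits are mentioned there but not
treated. We exclude them all.

\begin{theorem}\label{t3}
There is an analytic vector field $X$ with a degenerate center at the
origin, without characteristic directions, whose $37$--jet is not a limit
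of $37$--jets of linear type centers. In particular, there is no sequence
of analytic vector fields converging to $X$ in the $C^{37}$ topology and
having linear type centers at points which tend to the origin.
\end{theorem}

Theorem \ref{t3} is proved in Section \ref{s4}. The number $37$ comes from
a dimension count and is not claimed to be optimal. The proof exploits the
transcendence of the degenerate center conditions, a phenomenon discovered
by Il'yashenko \cite{Il}. Section \ref{s5} contains two examples.

\section{Proof of Theorem \ref{t1}}\label{s2}

We identify $X$ with the form $\omega=P\,dy-Q\,dx$. We need the following
case of Loray's theorem \cite[Theorem 1]{Lo}, which is proved there also in
the real setting. Unlike the Li\'enard normal form of \cite{SZ}, it is
stated with the coordinate $x$ unchanged.

\begin{theorem}[Loray]\label{loray}
Let $\omega=A\,dx+B\,dy$ be a real analytic germ vanishing at the origin,
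with $A,B$ coprime and $B_y(0,0)\ne0$. Then there are analytic coordinates
of the form $(x,v(x,y))$, a unit $U$ and analytic functions $g_0,g_1$ such
that $\omega=U\big(v\,dv+(g_0(x)+vg_1(x))\,dx\big)$.
\end{theorem}

The next lemma refines the theorem of \cite{BM}. The symmetry argument in
its proof is that of Cherkas \cite{Ch} for Li\'enard systems.

\begin{lemma}\label{nf}
If \eqref{nil} has a center at the origin, then
\begin{equation}\label{model}
\omega=U\big(v\,dv+2u\,\beta(u^2,v)\,du\big),\qquad
\beta(w,v)=bw^{n-1}+vf(w),
\end{equation}
where $n\ge2$, $b>0$, and $f$, $U$, $u$, $v$ are analytic, with $U(0,0)=1$,
$v=y+O(|(x,y)|^2)$, and $u=x+O(x^2)$ a function of $x$ alone.
\end{lemma}

\noindent{\it Proof}: The singular point is isolated and $P=0$ is a smooth
real curve, so $P$ and $Q$ are coprime. Apply Theorem \ref{loray}. The
linear part of $\omega$ is $y\,dy$. Comparing linear parts and multiplying
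$v$ by a constant, we get $U(0,0)=1$, $v=y+\cdots$ and
$g_0(0)=g_0'(0)=g_1(0)=0$. A center has index one, so
$g_0=2bx^{2n-1}+\cdots$ with $b>0$ and $n\ge2$. Define $u=x+\cdots$ by
$\int_0^xg_0=bu^{2n}/n$, and write $\int_0^xg_1=\Phi(u)$. It remains to
prove that $\Phi$ is even.

In the coordinates $u$ and $z=v+\Phi(u)$ the orbits are those of
\[
Z=(z-\Phi(u))\p_u-2bu^{2n-1}\p_z .
\]
The reflection $u\mapsto-u$ maps them to the orbits of the field $Z^*$
obtained by replacing $\Phi(u)$ with $\Phi(-u)$. If $\Phi$ is not even,
then $\det(Z,Z^*)=2bu^{2n-1}(\Phi(u)-\Phi(-u))$ does not vanish for small
$u\ne0$. Take a small periodic orbit $\Gamma$ of $Z$, and an arc of
$\Gamma$ in $u<0$ with both ends on $u=0$. The mirror image of this arc is
transversal to $Z$ except at its ends, so it crosses the nested periodic
orbits of $Z$ strictly monotonically. But both ends lie on $\Gamma$, a
contradiction. \bbox

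\begin{lemma}\label{disc}
Suppose that the only singular point of an analytic vector field in a
closed topological disc $D$ is a center in its interior. Then $D$ contains
a periodic orbit which meets $\p D$, and inside which all regular orbits
are periodic.
\end{lemma}

\noindent{\it Proof}: Consider the periodic orbits in the interior of $D$
inside which all regular orbits are periodic. Let $\mathcal P$ be the union
of the nested open discs which they bound. The set $\p\mathcal P$ is
compact, invariant and free of singular points. By the
Poincar\'e--Bendixson theorem it contains a periodic orbit $\Gamma$. Since
$\Gamma$ is accumulated by periodic orbits of $\mathcal P$, its inside is
$\mathcal P$, and its return map, being analytic, is the identity. If
$\Gamma$ did not meet $\p D$, we could enlarge $\mathcal P$. \bbox

\begin{lemma}\label{unif}
Let $\beta$ be as in Lemma \ref{nf}. Let $\lambda,\delta\ge0$ be not both
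zero, with $\delta$ small. Then
\begin{equation}\label{rev}
\dot u=v,\qquad \dot v=-\lambda u-2u\,\beta(u^2+\delta,v)
\end{equation}
has a linear type center at the origin. For small $\lambda$ and $\delta$
its periodic orbits fill a fixed punctured neighborhood.
\end{lemma}

\noindent{\it Proof}: The linear part is $\dot u=v$,
$\dot v=-(\lambda+2b\delta^{n-1})u$, and the system is invariant under
$(u,v,t)\mapsto(-u,v,-t)$. So the origin is a linear type center, and it is
the only singular point. A small periodic orbit of the system with
$\lambda=\delta=0$ crosses $u=0$ twice, transversally. For small $\lambda$
and $\delta$ the nearby orbits do the same, so they are closed by symmetry.
Apply Lemma \ref{disc} to the disc bounded by one of them. \bbox

\medskip

\noindent{\it Proof of Theorem} \ref{t1}: Suppose that the origin is a
center, and write $\omega$ as in Lemma \ref{nf}. Since $u$ depends only on
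$x$, we have $Uu\,du=x(1-G)\,dx$ with $G$ analytic and $G(0,0)=0$. So
$\omega+\e Uu\,du$ is the form of system \eqref{new}. In the coordinates
$(u,v)$ it has the orbits of \eqref{rev} with $\lambda=\e$ and $\delta=0$,
and Lemma \ref{unif} applies.

Conversely, suppose that \eqref{new} has a center for every $\e>0$ and that
\eqref{nil} has a focus. On the curve $y+F_1=0$ we have
$F_2=-ax^{2n-1}+\cdots$ with $a>0$, because the index is one. The term
$-\e x(1-G)$ has the same sign. Hence in a fixed neighborhood the origin is
the only singular point of \eqref{new}, for all $\e>0$. One turn of a small
orbit of the focus, together with the transversal segment of the $y$--axis
joining its two distinct ends, bounds a disc. For small $\e$ system
\eqref{new} has a disc $D$ of the same kind. Every point of $\p D$ leaves
$D$ in forward or in backward time. This contradicts Lemma \ref{disc}.
\bbox

\section{Proof of Theorem \ref{t2}}\label{s3}

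We replace $u^2$ by $u^2+\delta$ in \eqref{model}, and at the same time we
move $u$, $v$ and $U$ so that $\omega$ obeys \eqref{flow}. In the language
of foliations the resulting family is an unfolding, see \cite{Su,GM}. That
theory suggested the construction, but we use none of its results.

Convergence will follow from the abstract Cauchy--Kovalevskaya theorem of
Nirenberg and Nishida \cite{Nir,Nis}, in its holomorphic form.

\begin{theorem}[Nirenberg, Nishida]\label{ck}
Let $\mathcal E_r$, $r_1\le r\le r_0$, be complex Banach spaces such that
$\mathcal E_r\subset\mathcal E_{r'}$ and $\|\cdot\|_{r'}\le\|\cdot\|_r$ for
$r'<r$. Let $z_0\in\mathcal E_{r_0}$. Suppose that, for all $r'<r$, a map
$\mathcal V$ sends the ball $\|z-z_0\|_r<R$ holomorphically into
$\mathcal E_{r'}$, with $\|\mathcal V(z)\|_{r'}\le C/(r-r')$, where $R$ and
$C$ are fixed. Then $dz/d\e=\mathcal V(z)$, $z(0)=z_0$, has a solution with
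values in $\mathcal E_{r_1}$, holomorphic for small $|\e|$.
\end{theorem}

The Lipschitz bound assumed in \cite{Nis} follows here, on a smaller ball,
from Cauchy's inequality.

\medskip

\noindent{\it Proof of Theorem} \ref{t2}: Write $\omega=A\,dx+B\,dy$, so
that $A=-Q$, $B=P$ and $d\omega=\Delta\,dx\wedge dy$. Put
\[
k=\{A,B\},\qquad \eta=\{\Delta,A\}\,dx+\{\Delta,B\}\,dy,\qquad
c=c_1\p_x+c_2\p_y .
\]
Denoting the Lie derivative by $\mathcal L$, equations \eqref{flow} become
\begin{equation}\label{flow2}
\p_\e\omega=dk+\eta+\mathcal L_c\omega .
\end{equation}
Every germ satisfies $h=h(0)+xD_1h+yD_2h$. So if $A$, $B$ and $\Delta$
vanish at the origin, the determinant with rows $(h,D_1h,D_2h)$,
$h=\Delta,A,B$, is zero. This says that
$\Delta\{A,B\}=A\{\Delta,B\}-B\{\Delta,A\}$, that is,
\begin{equation}\label{key}
\omega\wedge\eta=k\,d\omega .
\end{equation}

Fix $\beta$ as in Lemma \ref{nf}. Our unknown is $z=(u,v,U,\delta)$, where
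$u,v,U$ are germs with $u(0)=v(0)=0$ and $\delta$ is a number. The initial
value $z_0$ consists of the functions of Lemma \ref{nf} and $\delta=0$. To
each $z$ near $z_0$ we associate
\begin{equation}\label{ansatz}
\omega=U(v\,dv+\beta\,dw),\qquad w=u^2+\delta,\qquad \beta=\beta(w,v).
\end{equation}
The coefficients $A,B$ of this form generate the ideal $(v,uw^{n-1})$, so
they are coprime. Moreover
\begin{equation}\label{dom}
d\omega=\frac{dU}{U}\wedge\omega+U\beta_v\,dv\wedge dw
\end{equation}
vanishes at the origin, so \eqref{key} holds.

\smallskip

{\it Step 1. We construct a number $\kappa$ and a vector field $W$ with}
\begin{equation}\label{dec}
k=\kappa\,U\beta+\omega(W).
\end{equation}
Let $N_1$ be the Jacobian matrix of $(u,v)$, and let
\[
N_2=\begin{pmatrix}D_1u&D_2u\\ D_1v&D_2v\end{pmatrix},\quad
M=\begin{pmatrix}D_1A&D_2A\\ D_1B&D_2B\end{pmatrix},\quad
M'=UN_1^{T}\begin{pmatrix}2\beta&0\\0&1\end{pmatrix}N_2 .
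\]
Both $M$ and $M'$ send $(x,y)^T$ to $(A,B)^T$. Hence the $i$th row of
$M-M'$ is $m_i(y,-x)$, where $m_i=D_2(M_{i1}-M'_{i1})$. Expanding the
determinant we obtain
\[
k=\det M=\det M'+m_1B-m_2A .
\]
Now $\det M'=U\beta E$, where $E=2U\det N_1\det N_2$. Put $\kappa=E(0)$ and
$(e_1,e_2)=(D_1E,D_2E)N_2^{-1}$. Then $E=\kappa+e_1u+e_2v$. The coordinate
fields of $(u,v)$ satisfy $\omega(\p_u)=2Uu\beta$ and $\omega(\p_v)=Uv$. So
\eqref{dec} holds with
\[
W=\tfrac12e_1\p_u+\beta e_2\p_v-m_2\p_x+m_1\p_y .
\]
Note that $\kappa=2$ at $z_0$.

\smallskip

{\it Step 2. The equation for $z$.} Let
\[
\eta'=i_Wd\omega-\kappa(\beta\,dU+U\beta_v\,dv).
\]
We have $\omega\wedge i_Wd\omega=\omega(W)\,d\omega$. From \eqref{dom} we
get $\omega\wedge(\beta\,dU+U\beta_v\,dv)=-U\beta\,d\omega$. Thus
$\omega\wedge\eta'=k\,d\omega$ by \eqref{dec}, and
$\omega\wedge(\eta'-\eta)=0$ by \eqref{key}. Since $A$ and $B$ are coprime,
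there is a unique analytic germ $a$ with
\[
\eta'-\eta=a\,\omega .
\]
Let $c$ be the constant vector field $-W(0)$, and let $\widetilde W=W+c$.
Consider the system
\begin{equation}\label{sys}
\p_\e u=\widetilde Wu,\quad \p_\e v=\widetilde Wv,\quad
\p_\e U=\widetilde WU-aU,\quad \p_\e\delta=\kappa .
\end{equation}
It is compatible with $u(0)=v(0)=0$, because $\widetilde W(0)=0$. Along a
solution, Cartan's formula and \eqref{dec} give
\begin{align*}
\p_\e\omega&=\mathcal L_{\widetilde W}\omega-a\omega+\kappa U\beta_w\,dw\\
&=\mathcal L_c\omega+dk-\kappa\,d(U\beta)+i_Wd\omega-a\omega
  +\kappa U\beta_w\,dw\\
&=\mathcal L_c\omega+dk+\eta'-a\omega .
\end{align*}
This is \eqref{flow2}.

\smallskip

{\it Step 3. System \eqref{sys} has an analytic solution.} Let
$\mathcal B_r$ be the Banach algebra of complex series
$h=\sum h_{ij}x^iy^j$ with finite norm $\|h\|_r=\sum|h_{ij}|r^{i+j}$. The
operators $D_i$ have norm at most $1/r$ on $\mathcal B_r$. The partial
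derivatives map $\mathcal B_r$ to $\mathcal B_{r'}$ with norm at most
$1/(r-r')$. Let $\mathcal E_r$ be the space of those $z$ for which
\[
\|z\|_r=\|u_x\|_r+\|u_y\|_r+\|v_x\|_r+\|v_y\|_r+\|U\|_r+|\delta|
\]
is finite. Choose $r_0$ small, and then $R$ small compared with $r_0$. For
$r_0/2\le r\le r_0$ and $\|z-z_0\|_r<R$, the matrices $N_1,N_2$ are close
to the identity, $U$ is close to $1$, the series $\beta(w,v)$ and
$\beta_v(w,v)$ converge in $\mathcal B_r$, and $\|B-y\|_r\le r/2$.

The formulas of Step 1 show that $A$, $B$, $\kappa$, $c$, the coefficients
of $W$, and $\widetilde Wu$, $\widetilde Wv$ are holomorphic functions of
$z$ with values in $\mathcal B_r$, bounded uniformly in $r$. The
coefficients of $\eta$ and $\eta'$, the function $\widetilde WU$, and the
first derivatives of $\widetilde Wu$ and $\widetilde Wv$ involve one more
differentiation, which enters linearly. So they are holomorphic with values
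in $\mathcal B_{r'}$ and bounded by $C/(r-r')$.

It remains to estimate $a$. Let $h$ be the coefficient of $dy$ in
$\eta'-\eta$. From $aB=h$ we get
\begin{equation}\label{div}
a+D_2\big((B-y)a\big)=D_2h .
\end{equation}
Since $B(0)=0$, we have $\|B-y\|_\rho\le\rho/2$ for every $\rho\le r$. So
the operator on the left of \eqref{div} is invertible on each
$\mathcal B_\rho$, with inverse of norm at most $2$. The solution in
$\mathcal B_{r'}$ therefore agrees with the germ $a$, which lies in
$\mathcal B_\rho$ for small $\rho$. Hence $a$ too is holomorphic in $z$ and
bounded by $C/(r-r')$.

Theorem \ref{ck} now gives a solution $z(\e)$. Its Taylor coefficients in
$\e$ are real, because all our formulas are real. We let $X_\e$ be the
vector field of the corresponding form \eqref{ansatz}.

\smallskip

{\it Step 4. Conclusion.} We have $\delta=2\e+O(\e^2)$, which is positive
for small $\e>0$. The coordinates $(u,v)$ depend analytically on $\e$, and
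in them $X_\e$ has the orbits of \eqref{rev} with $\lambda=0$. So Lemma
\ref{unif} gives (a).

For (b), put $Y_0=X$ and compare the coefficients of $\e^j$ in
\eqref{flow}. We find that $(j+1)Y_{j+1}$ is a sum of two kinds of terms.
The first are bilinear in $Y_i$ and $Y_{j-i}$, and have degree at most
$\deg Y_i+\deg Y_{j-i}-3$. The second are constant multiples of derivatives
of the $Y_i$ with $i\le j$. By induction
\[
\deg Y_{j+1}\le 2d+j(d-3)-3=d+(j+1)(d-3).
\]
Statement (c) is the case $d=3$. \bbox

\section{Proof of Theorem \ref{t3}}\label{s4}

For $0\le\tau<1$ consider the homogeneous cubic vector field
\[
X^\tau=(x^2+2\tau xy+y^2)(-y\p_x+x\p_y)
+\big(\mu(x^2+y^2)-2xy\big)(x\p_x+y\p_y),
\]
where $\mu=-\tau/(1+\sqrt{1-\tau^2})$. In polar coordinates its orbits
satisfy
\begin{equation}\label{polar}
\frac{d\log r}{d\theta}=\frac{\mu-\sin2\theta}{1+\tau\sin2\theta}.
\end{equation}
The right side has mean zero on $[0,\pi]$. We denote by $\psi(\theta)$ its
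primitive with $\psi(0)=0$.

Let $\mathcal J$ be the space of $37$--jets of vector fields vanishing at
the origin. Let $\Sigma\subset\mathcal J$ be the closure of the set of jets
of linear type centers. Let $\mathcal A$ be the affine space of jets
$X^0+Y_4+\cdots+Y_{37}$, where in this section $Y_j$ is homogeneous of
degree $j$.

\begin{lemma}\label{alg}
There is a nonzero polynomial $p$ in the coefficients of
$Y_4,\dots,Y_{37}$, with rational coefficients, which vanishes on
$\Sigma\cap\mathcal A$.
\end{lemma}

\noindent{\it Proof}: Let $\Sigma_0$ be the set of jets $Y$ with zero trace
and positive determinant such that $YH=O(|(x,y)|^{39})$ for some polynomial
$H$ of degree at most $38$ starting with a definite quadratic form. It
contains the jets of all linear type centers. By the Tarski--Seidenberg
theorem it is semialgebraic over $\Q$.

The first $18$ Liapunov constants vanish on $\Sigma_0$. Once the terms of
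degree at most $2l$ are fixed, the vanishing of the $l$th constant is a
nontrivial affine condition on the terms of degree $2l+1$. Counting also
the trace, $\Sigma_0$ has codimension at least $19$ in $\mathcal J$. Its
closure is semialgebraic over $\Q$ and has the same dimension \cite{BCR}.
On the other hand, $\mathcal A$ has codimension $4+6+8=18$. So
$\overline{\Sigma_0}\cap\mathcal A$ has empty interior in $\mathcal A$. We
take for $p$ the product of the nonzero polynomials in a description of
this set by equations and inequalities over $\Q$. \bbox

\medskip

We shall use the following theorem of Siegel \cite{Si} on the Bessel
function $J_0$, see also \cite[Chapter 9]{Sh}.

\begin{theorem}[Siegel]\label{siegel}
If $\xi_1,\dots,\xi_m$ are algebraic numbers whose squares are distinct and
nonzero, then the $2m$ numbers $J_0(\xi_l)$, $J_0'(\xi_l)$ are
algebraically independent over $\Q$.
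\end{theorem}

Let $I_n(s)=\frac1{2\pi}\int_0^{2\pi}e^{s\cos\varphi}\cos n\varphi\,d\varphi$
be the modified Bessel functions. Since $I_0(s)=J_0(is)$ and $I_1=I_0'$,
the numbers $t_l=I_1(l)/I_0(l)$, $l=1,2,\dots$, are algebraically
independent over $\Q$.

\begin{lemma}\label{jet}
There are $\tau\in(0,1)$ and a polynomial vector field
$X=X^\tau+Y_4+\cdots$ whose $37$--jet is not in $\Sigma$ and whose return
map satisfies $\Pi(\rho)=\rho+O(\rho^{43})$.
\end{lemma}

\noindent{\it Proof}: For $X=X^\tau+Y_4+\cdots$ write
$\Pi(\rho)=\rho+\sum_{j\ge1}\Pi_j\rho^{j+1}$. We have $\Pi=T\circ T$, where
$T(\rho)=-\rho+\cdots$ is the half return map on the $x$--axis. As $T$
commutes with $\Pi$, the first nonzero $\Pi_j$ has even index. So it
suffices to obtain $\Pi_{2l}=0$ for $1\le l\le20$.

The substitution $r=\rho e^{\psi(\theta)}$ shows that
$\Pi_j=\Lambda_j(Y_{j+3})+S_j$. Here $\Lambda_j$ is linear, $S_j$ is a
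polynomial in $Y_4,\dots,Y_{j+2}$ without constant or linear terms, and
both depend analytically on $\tau$. On the radial field
$r^{2l+2}(x\p_x+y\p_y)$ the form $\Lambda_{2l}$ takes the value
\[
\int_0^{2\pi}\frac{e^{2l\psi(\theta)}}{1+\tau\sin2\theta}\,d\theta>0 .
\]
Hence the equations $\Pi_{2l}=0$ can be solved successively for the
coefficients of these radial fields, as analytic functions of $\tau$ and of
the remaining coefficients.

Take first $\tau=0$, so that $\psi=(\cos2\theta-1)/2$. If $Y_{2l+3}$ reads
$\dot r=r^{2l+3}R(\theta)$, $\dot\theta=r^{2l+2}\Theta(\theta)$, then
\[
\Lambda_{2l}=e^{-l}\int_0^{2\pi}e^{l\cos2\theta}
(R+\Theta\sin2\theta)\,d\theta .
\]
The function $R+\Theta\sin2\theta$ is a trigonometric polynomial in
$2\theta$ whose coefficients are rational linear forms in $Y_{2l+3}$. By
the recurrence $I_{n+1}(l)=I_{n-1}(l)-(2n/l)I_n(l)$ we get
\[
\Lambda_{2l}=2\pi e^{-l}I_0(l)\,(\alpha_l+t_l\alpha_l'),
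\]
with rational linear forms $\alpha_l,\alpha_l'$ in $Y_{2l+3}$. These two
forms are independent, because the radial fields with $R=1$ and
$R=\cos2\theta$ give $(\alpha_l,\alpha_l')=(1,0)$ and $(0,1)$.

The equations $\Pi_2=\Pi_4=\dots=\Pi_{34}=0$ thus define an analytic
submanifold $\mathcal Z\subset\mathcal A$ through $X^0$. Its tangent space
at $X^0$ is given by $\alpha_l=-t_l\alpha_l'$, $1\le l\le17$. Suppose that
the polynomial $p$ of Lemma \ref{alg} vanishes on $\mathcal Z$. Then its
nonzero homogeneous part $p_0$ of lowest degree vanishes on this tangent
space. Use rational linear coordinates which include all the $\alpha_l$ and
$\alpha_l'$. After the substitution $\alpha_l=-t_l\alpha_l'$, the
coefficients of $p_0$ are polynomials over $\Q$ in $t_1,\dots,t_{17}$, and
they vanish. By algebraic independence they vanish for arbitrary values of
the $t_l$. So $p_0=0$ wherever all the $\alpha_l'$ are nonzero, a
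contradiction.

Therefore some jet of $\mathcal Z$ is not in $\Sigma$. Replace $X^0$ by
$X^\tau$ in it, and readjust the radial coefficients to keep
$\Pi_2=\dots=\Pi_{34}=0$. Since $\Sigma$ is closed, for small $\tau>0$ the
new jet is still outside $\Sigma$. Finally add radial terms of degrees
$39$, $41$ and $43$ to make $\Pi_{36}=\Pi_{38}=\Pi_{40}=0$. \bbox

\medskip

It remains to turn this approximate center into a true one. We use the
gluing method of Lins Neto \cite{LN}, keeping track of the real structure
and of a finite jet. For blow--ups and holonomy see \cite{IY}.

\begin{lemma}\label{glue}
Let $0<\tau<1$ and $s\ge9$. Let $X=X^\tau+\cdots$ be real analytic, with
$\Pi(\rho)=\rho+O(\rho^s)$. Then some real analytic vector field with the
same $(s-6)$--jet as $X$ has a center at the origin.
\end{lemma}

\noindent{\it Proof}: Blow up the origin of $\C^2$. Let $S$ be the
resulting surface, $\mathsf E$ the exceptional line, $\mathcal I$ its ideal
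sheaf, and $t=y/x$. By \eqref{polar} the orbits of $X^\tau$ satisfy
\[
\frac{dx}{x}=\frac1\tau\left(\frac{\sqrt{1-\tau^2}}{1+2\tau t+t^2}
-\frac{1+\tau t}{1+t^2}\right)dt .
\]
There are four simple poles: $q_1=i$, a second point $q_2$ of the upper
half plane, and their conjugates. It follows that the components of
$X^\tau$ are coprime, that $\mathsf E$ is invariant for the foliation
defined by $X$, and that these four points are its singular points on
$\mathsf E$.

Let $K$ be the complement in $\mathsf E$ of four small discs around these
points, chosen symmetrically. With base point $t=0$, the group $\pi_1(K)$
is generated by loops $\gamma_1,\gamma_2$ around $q_1,q_2$ and their
conjugates. The only relation is
$\gamma_1\gamma_2=\bar\gamma_1\bar\gamma_2$, both sides being the real
projective line. The corresponding holonomy maps satisfy
$h_1h_2=\bar h_1\bar h_2=T$, where the bar conjugates the Taylor
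coefficients. The residue at $q_1$ gives
$|h_1'(0)|=e^{\pm\pi/\tau}\ne1$.

\smallskip

{\it A new holonomy.} Put $\chi=(\mathrm{id}-T)/2$. Then
$\chi\circ T=-\chi+O(\rho^s)$. So $\iota=\chi^{-1}\circ(-\chi)$ is a real
analytic involution with $\iota=T+O(\rho^s)$. Let
$\tilde h_1=\iota h_2^{-1}$, which equals $h_1+O(\rho^s)$. By Koenigs'
theorem $h_1$ and $\tilde h_1$ are linearizable, and the normalized
linearizing maps have the same $(s-1)$--jet. Hence
$\tilde h_1=\phi h_1\phi^{-1}$ with $\phi=\mathrm{id}+O(\rho^s)$. Replace
$h_1$ by $\tilde h_1$ and $\bar h_1$ by the conjugate of $\tilde h_1$, and
keep $h_2,\bar h_2$. Since $\iota$ is real, this defines a new
representation of $\pi_1(K)$. It is compatible with complex conjugation and
agrees with the old one modulo $\rho^s$.

\smallskip

{\it A new surface.} Along $K$, the foliated surface $S$ is the suspension
of its holonomy representation. Replace this part by the suspension of the
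new representation. Over a thin annulus around $q_1$ the two suspensions
are isomorphic by $(t,\rho)\mapsto(t,\phi(\rho))$. Use this isomorphism to
glue back the original neighborhood of the disc around $q_1$. At $q_2$ use
the identity, and at $\bar q_1,\bar q_2$ use the conjugate maps.

We obtain a germ of foliated surface $\widetilde S$ along $\mathsf E$, with
an antiholomorphic involution. It has the same foliated charts as $S$, and
its transition maps agree with those of $S$ modulo $\mathcal I^s$. In
particular $\mathsf E$ has self--intersection $-1$. So $\widetilde S$ is
the blow--up of a smooth point \cite{Gr}.

For the blow--up of a point with maximal ideal $\mathfrak m$, the sections
of $\mathcal O/\mathcal I^s$ along $\mathsf E$ are the elements of
$\mathcal O_{\C^2,0}/\mathfrak m^s$. Therefore $x$ and $y$, regarded modulo
$\mathcal I^s$, lift to holomorphic functions $\tilde x,\tilde y$ on
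$\widetilde S$. Averaging with the involution, we may take them real. They
span the sections of $\mathcal I/\mathcal I^2$, so they are coordinates at
the contracted point.

In these coordinates the new foliation is given by a real analytic form
$\tilde\omega$ with an isolated zero. A nondicritical singular point of
order $\nu$ has $\nu+1$ singular points on $\mathsf E$, counted with their
multiplicities along $\mathsf E$. So $\tilde\omega$ has order three.

\smallskip

{\it Comparison of the jets.} Let $\omega^*$ be the form of $X$ with
$\tilde x,\tilde y$ substituted for $x,y$. In any one of the charts,
$\omega^*$ agrees with the original form modulo $\mathcal I^{s-1}$, while
$\tilde\omega$ is proportional to the original form. Also
$d\tilde x\wedge d\tilde y$ vanishes to first order along $\mathsf E$.
Hence the coefficient of $\tilde\omega\wedge\omega^*$ lies in
$\mathfrak m^{s-2}$.

Let $U$ be a real polynomial, and suppose that $\tilde\omega-U\omega^*$ has
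order $j\le s-6$. Then its leading part has zero exterior product with the
cubic part of $\omega^*$. The latter has coprime coefficients, so this
leading part is a polynomial multiple of it, and we can change $U$ to
increase $j$. Starting from $U=0$, we reach
$\tilde\omega\equiv U\omega^*$ modulo $\mathfrak m^{s-5}$. As
$\tilde\omega$ has order three, $U(0)\ne0$.

The vector field of $\tilde\omega/U$ therefore has the same $(s-6)$--jet as
$X$. In particular its orbits turn around the origin. Its return map is
conjugate to $\iota\circ\iota=\mathrm{id}$, so the origin is a center.
\bbox

\medskip

\noindent{\it Proof of Theorem} \ref{t3}: Apply Lemma \ref{glue}, with
$s=43$, to the vector field of Lemma \ref{jet}. We obtain an analytic
center whose $37$--jet is not in $\Sigma$. Its leading part is $X^\tau$, so
it is degenerate and has no characteristic directions. The last assertion
of the theorem follows by translating the approximating centers to the
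origin. \bbox

\section{Two examples}\label{s5}

We first illustrate equations \eqref{flow} with the nilpotent center
$\dot x=y+x^2$, $\dot y=-x^3$. For $P=y+x^2$ and $Q=-x^3-2\e x$ we have
\[
\{P,Q\}=x^2+2\e,\qquad \{\Delta,P\}=2,\qquad \{\Delta,Q\}=0 .
\]
So this family solves \eqref{flow} with $c_1=0$ and $c_2=-2$. Up to
rescaling $\e$, it is the perturbation used for this system in \cite{GGL}.

The second example shows why we ask for uniform centers: a nilpotent focus
can also be a limit of linear type centers of the same degree. Let
$q=x^3-3\e^2x$ and consider
\[
\dot x=y-q^3,\qquad \dot y=-2(q-3\e^3)\,\frac{dq}{dx}.
\]
For $\e>0$ there is a coordinate $u$ near $x=-\e$ with $q=2\e^3-u^2$. After
rescaling the time, the system becomes $\dot u=y-(2\e^3-u^2)^3$,
$\dot y=-4u(\e^3+u^2)$. By reversibility it has a linear type center at
$(x,y)=(-\e,8\e^9)$. For $\e=0$ we get $\dot x=y-x^9$, $\dot y=-6x^5$.
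Here the origin is a monodromy point by Andreev's theorem \cite{An}, and it
is a focus, since the derivative of $y^2/2+x^6$ along the orbits is
$-6x^{14}$.

\end{document}
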